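\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\whp}{{\bf whp}\ }
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\title{The phase transition in percolation on regular graphs without expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Erd\H{o}s--R\'enyi phase transition does not require the host graph to be an expander: isoperimetric dimension greater than one is enough. Fix $a,\gamma,\epsilon>0$, and let $G$ be a $d$-regular graph on $n$ vertices, with $d$ large, in which every set $X$ of at most $n/2$ vertices sends out at least $ad|X|^{\gamma}$ edges. Then bond percolation on $G$ with $p=\frac{1+\epsilon}{d}$ typically has a giant component of the size predicted by the branching process, all its other components have $O((\ln n)^{1/\gamma})$ vertices, and it contains a cycle of length linear in $n$. We prove a corresponding theorem for site percolation. For vertex-transitive graphs of fixed degree with such an isoperimetric inequality, we obtain a linear cycle and a polylogarithmic second component throughout the supercritical phase.
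\end{abstract}

\section{Introduction and main results}

Take a $d$-regular graph $G=(V,E)$ with $n$ vertices, and keep each of its edges (bond percolation) or each of its vertices (site percolation) independently with probability $p$. For which $G$ does a giant component appear as soon as $p$ passes $1/d$? When is it unique, and when does it contain a cycle of comparable length?

For bond percolation on the complete graph these questions were answered by Erd\H{o}s and R\'enyi \cite{ER} and by Ajtai, Koml\'os and Szemer\'edi \cite{AKS81}. The subcritical half of the answer needs no assumptions: for $p=\frac{1-\epsilon}{d}$, with high probability ({\bf whp}) all components have size $O(\ln n)$, in either model. The supercritical half does need some, since $G$ could be a disjoint union of small graphs.

The customary assumption is expansion. Frieze, Krivelevich and Martin \cite{FKM} treated bond percolation on $(n,d,\lambda)$-graphs, that is, $d$-regular graphs whose nontrivial eigenvalues have absolute value at most $\lambda$, for $\lambda\ll d$. Krivelevich \cite{K} found a component and a path of order $n/d$ in site percolation on these graphs, and Diskin and Krivelevich \cite{DK23} determined the size of the giant and proved its uniqueness. Eigenvalues have since been replaced by combinatorial expansion, in \cite{DEKK,DK,DKKM} for bond percolation and in \cite{DKM} for site percolation. In all general results of this kind known to us, the boundary of a set must be proportional to its size, up to a factor depending only on $d$. Non-expanding graphs, such as spread-out lattices \cite{Pen}, have been handled through their particular geometry.

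Less is known about cycles. Under the hypotheses of \cite{DK}, Diskin, Kang, Krivelevich and Markbreit \cite{DKKM} found a cycle of length $\Omega(n/(d\ln d))$. Even for the hypercube, a linear cycle at $p=\frac{1+\epsilon}{d}$ is a very recent result of Anastos \cite{A}.

We show that it suffices for the boundary of a set to grow like an arbitrarily small power of its size. Let $y(\epsilon)$ be the survival probability of the Galton--Watson process with offspring distribution Poisson$(1+\epsilon)$.

\begin{thm}\label{bond}
For all $\epsilon,\eta>0$ and $a,\gamma\in(0,1]$ there are $d_0,c,C>0$ with the following property. Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge d_0$ and
\begin{equation}\label{isob}
e(X,V\setminus X)\ge ad|X|^{\gamma}\qquad\text{whenever }1\le |X|\le n/2 .
\end{equation}
Keep each edge independently with probability $p=\frac{1+\epsilon}{d}$. Then \whp the largest component has $(y(\epsilon)\pm\eta)n$ vertices, every other component has at most $C(\ln n)^{1/\gamma}$ vertices, and there is a cycle of length at least $cn$.
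\end{thm}

In site percolation only about one vertex in $d$ survives, so sets should be measured in units of $d$ and boundaries in units of $d^2$.

\begin{thm}\label{site}
For all $\epsilon,\eta>0$ and $a,\gamma\in(0,1]$ there are $\xi,c,C>0$ with the following property. Let $G$ be a $d$-regular graph on $n$ vertices, $d=o(n)$, in which every set of at most $d/\xi$ vertices spans average degree at most $\xi d$, and
\begin{equation}\label{isos}
e(X,V\setminus X)\ge ad^2\left(|X|/d\right)^{\gamma}\qquad\text{whenever }d\le |X|\le n/2 .
\end{equation}
Let $R$ contain each vertex independently with probability $p=\frac{1+\epsilon}{d}$. Then \whp the largest component of $G[R]$ has $(y(\epsilon)\pm\eta)pn$ vertices, every other component has at most $C(\ln\frac nd)^{1/\gamma}$ vertices, and $G[R]$ has a cycle of length at least $cn/d$.
\end{thm}

For small degrees the threshold is no longer close to $1/d$. On a vertex-transitive graph we can nevertheless work all the way down to it.

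\begin{thm}\label{trans}
For all $d\ge3$, $a,\gamma,\theta\in(0,1]$ and $0<p'<p<1$ there are $c,C>0$ with the following property. Let $G$ be a vertex-transitive graph of degree $d$ on $n$ vertices satisfying \eqref{isob}. Suppose that bond (respectively, site) percolation with parameter $p'$ has a component with at least $\theta n$ vertices with probability at least $\theta$. Then \whp bond (respectively, site) percolation with parameter $p$ has a cycle of length at least $cn$, and only one component with more than $C(\ln n)^{1/\gamma}$ vertices.
\end{thm}

Condition \eqref{isob} says that $G$ has isoperimetric dimension at least $\frac1{1-\gamma}>1$. Theorem \ref{bond} is false for $\gamma=0$: if the vertices of a very long cycle are blown up into independent sets of size $d/2$, then percolation leaves only logarithmic components. No symmetry is assumed in Theorems \ref{bond} and \ref{site}, and $d$ may be a constant. The case $\gamma=1$ covers $(n,d,\lambda)$-graphs with small $\lambda/d$, and gives the usual logarithmic second component. The hypercube satisfies the hypotheses of both theorems for every $\gamma<1$. The hypotheses of \cite{DK} imply \eqref{isob} when $d$ is polylogarithmic in $n$, so in that range the cycle of \cite{DKKM} becomes linear. In general, \eqref{isob} does ask more than \cite{DEKK,DK,DKKM} of sets of size between roughly $d$ and $d^{1/(1-\gamma)}$, and it asks less of all larger sets.

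In Theorem \ref{trans}, condition \eqref{isob} holds for some $a>0$ whenever $G$ has diameter at most $n^{1-\gamma}$, by a result of Tessera and Tointon \cite{TT}. That the second component is $o(n)$ in this setting is due to Easo and Hutchcroft \cite{EH}. That the unpercolated graph has a linear cycle was proved only recently, by Ma and Zhao \cite{MZ}.

All three theorems follow from one local criterion, Theorem \ref{local}. Its heart is an induction on scales: if clusters are likely to reach size $s$, then after a tiny increase of $p$ they are likely to reach size $s^{1+\kappa}$. To enlarge a cluster, we plant seeds at places from which both the cluster and something new are likely to be reached. Seeds and sprinkling go back to Grimmett and Marstrand \cite{GM}. The idea of planting them on such a middle surface, whose size is bounded below by isoperimetry, and of counting contacts between clusters, comes from the proof of supercritical sharpness on infinite transitive graphs by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}. There the infinite cluster is given. Here large clusters have to be created, and all estimates must be uniform in the degree. We pass from cluster sizes to the isoperimetry of the percolated graph by a counting argument in the spirit of \cite{Pete,DLRSV}. For the cycle we start from a maximal packing of cycles, as in \cite{A}, and repeatedly raise the minimum length by a factor $3/2$, a scheme used in \cite{MZ}.

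We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $\Gamma(X)$ for the set $X$ together with all its neighbors. A nonempty set is \emph{connected} if it induces a connected subgraph. In a $d$-regular graph on $n$ vertices we put
$$
N=n/d,\qquad \|X\|=|X|/d,\qquad \vol X=\|\Gamma(X)\| .
$$

\section{Tools}

\subsection{Isoperimetry and line graphs}
Call a regular graph \emph{$(a,\gamma)$-isoperimetric} if it satisfies \eqref{isos}. Bond percolation is site percolation on the line graph, so the next lemma lets us work with sites only.

\begin{lemma}\label{line}
If a $d$-regular graph with $d\ge2$ satisfies \eqref{isob}, then its line graph, which is regular of degree $D=2d-2$, is $(a/24,\gamma)$-isoperimetric.
\end{lemma}

\begin{proof}
Let $F\subseteq E$ with $D\le|F|\le dn/4$, and let $d_F(v)$ be the number of edges of $F$ at $v$. Put $m=\sum_v\min\{d_F(v),d-d_F(v)\}$. The boundary of $F$ in the line graph has $\sum_v d_F(v)(d-d_F(v))\ge dm/2$ edges. If $m\ge|F|$, this is at least $D|F|/4$, which suffices.

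Otherwise let $X=\{v:d_F(v)>d/2\}$. As $\big|2|F|-d|X|\big|\le m$, we have $|F|/d\le|X|\le3n/4$. So both $X$ and its complement have at least $|F|/(3d)$ vertices. Every edge leaving $X$ is counted in $m$ at one of its ends. Hence $dm/2\ge\frac{ad^2}{2}\big(\frac{|F|}{3d}\big)^\gamma\ge\frac{a}{24}D^2(|F|/D)^\gamma$.
\end{proof}

\subsection{Random sets and seeds}
The random set $R_t$ of \emph{intensity} $t$ contains each vertex independently with probability $1-e^{-t/d}$. Thus it misses a given set $X$ with probability $e^{-t\|X\|}$, and intensities add under independent unions. For a connected set $Z$ and any $R\subseteq V$, let $K(Z,R)$ be the vertex set of the component of $G[Z\cup R]$ containing $Z$.

We need to grow connected sets of a given volume using very little intensity, while avoiding a set $F$ where the randomness has been used up.

\begin{lemma}\label{seed}
Let $G$ be $(a,\gamma)$-isoperimetric, $1\le r\le N/2$, $\ell=\lceil2r^2/a\rceil$, $0<\zeta\le1$ and $F\subseteq V$. There is a set $F^*$ with $|F^*|\le(5\ell/a)^{\ell+1}|F|$ such that for every $u\notin F^*$ there is a procedure with the following properties. It makes at most $\ell d$ queries to $\ell$ independent copies of $R_\zeta$, all at vertices outside $F$. With probability at least $(a\zeta/8)^\ell$ it returns a connected set $Z\ni u$ such that $\vol Z\ge r$, $|\Gamma(Z)\cap F|\le d/2$, and $Z\setminus\{u\}$ lies in the union of the copies.
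\end{lemma}

\begin{proof}
Let $F_0=F$, and obtain $F_{i+1}$ from $F_i$ by adding all vertices with at least $ad/(4\ell)$ neighbors in $F_i$. Then $|F_{i+1}|\le(5\ell/a)|F_i|$. Put $F^*=F_{\ell+1}$.

Start with $Z_0=\{u\}$, and stop as soon as the volume reaches $r$. Suppose that $i<\ell$ and that $Z_i$ has $i+1$ vertices, misses $F_{\ell+1-i}$ and has volume less than $r$. By \eqref{isos}, at least $ad^2$ edges leave $\Gamma(Z_i)$. So at least $ad/2$ vertices of $\Gamma(Z_i)$ have at least $ad/(2r)$ neighbors outside $\Gamma(Z_i)$. At most $ad/4$ of these vertices lie in $F_{\ell-i}$. Query a new copy of $R_\zeta$ at $\lceil ad/4\rceil$ of the others. With probability at least $1-e^{-a\zeta/4}\ge a\zeta/8$ one of them is present, and we add it to form $Z_{i+1}$.

Each step increases the volume by at least $a/(2r)$, so $\ell$ steps suffice. The final set has at most $\ell+1$ vertices and misses $F_1$, which gives $|\Gamma(Z)\cap F|\le d/2$.
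\end{proof}

\subsection{Concentration estimates}

\begin{lemma}\label{conc}
Let $G$ be $d$-regular, let $b\ge1$ be a constant, and let $t\le b$ and $H=G[R_t]$.
\begin{enumerate}
\item For $u\in V$ and $K=K(\{u\},R_t)$ we have $\Pr[|K|\ge w,\ \vol K<w/(4b)]\le8e^{-w/2}$. This remains true if the status of one further vertex is prescribed.
\item The number $Y_k$ of vertices in components of $H$ with at least $k$ vertices has variance $O(k^2N)$.
\item For fixed $j$, the number of vertices of $H$ having a given property of their ball of radius $j$ in $H$ has variance $O(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Explore $K$ one query at a time, as in \cite{K}. The event requires $w-2$ positive answers among the first $wd/(4b)$ random queries. This has probability at most $e^{-(w-2)}e^{(e-1)w/4}$.

(2), (3) By the Efron--Stein inequality, a function $f$ of $R_t$ has variance at most
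$$
\frac bd\sum_v\E\big(f(R_t\cup\{v\})-f(R_t\setminus\{v\})\big)^2 .
$$
In (2) the difference is at most $1+k|\Gamma(\{v\})\cap R_t|$. In (3) it is at most the size of the ball of radius $j$ around $v$ in $G[R_t\cup\{v\}]$. This size has bounded second moment, by comparison with a branching process with offspring $\mathrm{Bin}(d,1-e^{-t/d})$.
\end{proof}

\subsection{Long cycles in graphs that are hard to shatter}
We use the following consequence of Mader's theorem on disjoint paths \cite{M}; see also \cite{CG}. \emph{Given disjoint sets of vertices in a graph, let $\nu$ be the maximum number of vertex-disjoint paths each joining two different sets. Then some set of at most $2\nu$ vertices meets all paths joining two different sets.}

\begin{lemma}\label{cycle}
For all $0<\mu\le1/10$ and $C\ge1$ there is $c>0$ such that the following holds for all large $N$. Let $H$ be a graph with at most $CN$ vertices that has a component with at least $N/C$ vertices. Suppose that
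\begin{equation}\label{shatter}
|A|\le w^{1-3\mu}|X|+Ne^{-w^\mu}+Cw
\end{equation}
whenever $w\ge C$, $A,X\subseteq V(H)$, every component of $H$ meeting $A$ has at least $w/2$ vertices, and every component of $H-X$ contains at most $w$ vertices of $A$. Then $H$ has a cycle of length at least $cN$.
\end{lemma}

\begin{proof}
Let $M(L)$ be the largest total length of a family of disjoint cycles, each of length at least $L$. Let $L_0$ be an integer which is large in terms of $\mu$ and $C$.

We first show that $M(L_0)\ge N/w$, where $w=L_0^{1/\mu}$. Suppose not. Delete an optimal family, and take a depth first search forest of what remains. No cycle of length at least $L_0$ is left, so each edge joins a vertex to one of its $L_0$ nearest ancestors. Repeatedly mark a deepest vertex whose remaining subtree has at least $w$ vertices, and remove this subtree. At most $CN/w$ vertices are marked, and they cut the forest into trees with fewer than $w$ vertices. Let $X$ consist of the deleted cycles, the marked vertices, and the $L_0$ nearest ancestors of each marked vertex. Every component of $H-X$ lies in one of the small trees, and $|X|\le3CL_0N/w$. Taking for $A$ the largest component of $H$, we get from \eqref{shatter} that $N/C\le3CN/L_0^2+Ne^{-L_0}+Cw$. This is false for large $L_0$ and $N$.

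Next we show that for every integer $L\ge L_0$ and some $C'=C'(C)$,
\begin{equation}\label{rec}
M(\lceil3L/2\rceil)\ge(1-C'L^{-\mu})M(L)-Ne^{-L^\mu}-C'L .
\end{equation}
Assume $M(L)>0$, and put $m=\lceil L^\mu\rceil$. Call a cycle \emph{short} if its length is less than $3L/2$. Among the families of disjoint cycles of length at least $L$, choose one that maximizes
\begin{equation}\label{pot}
(\text{total length})-\frac{7L}{m}\,(\text{number of short cycles}).
\end{equation}
Its total length $M$ is at least $(1-7/m)M(L)$. A \emph{link} is a path from a short cycle of the family to another cycle of the family, with no interior vertex on the family.

We claim that there are fewer than $9m^2M/L$ vertex-disjoint links. Suppose that there are that many. Partition each cycle into paths with between $L$ and $2L$ vertices, called blocks. Partition each block into at most $m$ paths with at most $3L/m$ vertices, called arcs. Color the blocks of each cycle with three colors so that distinct consecutive blocks get different colors. For each cycle choose a random color, and select a random arc in each block of that color. At most $M/L$ arcs are selected, and each link has both ends in selected arcs with probability at least $(3m)^{-2}$. So for some selection, the multigraph whose vertices are the selected arcs and whose edges are the links between them is not a forest. Take a cycle in it, with $k\ge2$ arcs and $k$ links.

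Add these $k$ links to the family, and in each of the $k$ arcs delete the part between the two link ends. The result is again a union of disjoint cycles. Each remaining segment of an affected old cycle has at least $L-3L/m$ vertices, because two selected arcs on one cycle are separated by whole blocks. A link joins different old cycles, so each new cycle contains at least two segments and is not short. We have lost at most $3kL/m$ vertices and removed at least $k/2$ short cycles. This increases \eqref{pot}, and the claim follows.

Apply Mader's theorem, with one set for each short cycle and one set for all other cycles together. We get a set $X$ with $|X|\le18m^2M/L$ such that each component of $H-X$ meets at most one short cycle. By \eqref{shatter} with $w=2L$, the short cycles have at most $144L^{-\mu}M+Ne^{-L^\mu}+2CL$ vertices in total. Discarding them proves \eqref{rec}.

Finally, iterate \eqref{rec} along $L_{j+1}=\lceil3L_j/2\rceil$. For large $L_0$ we obtain
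$$
M(L_j)\ge\tfrac12NL_0^{-1/\mu}-2Ne^{-L_0^\mu}-2C'L_j\ge\tfrac14NL_0^{-1/\mu}-2C'L_j .
$$
This is positive for some $L_j$ of order $N$.
\end{proof}

\section{Proofs}

The following criterion says that growth up to a bounded size already forces the whole supercritical picture. Note that $\delta$ and $s$ depend on neither $d$ nor $n$.

\begin{thm}\label{local}
For all $a,\gamma,h\in(0,1]$ and $b\ge1$ there is $\delta>0$ such that for every $r\ge1$ there are $s,c,C>0$ with the following property. Let $G$ be $(a,\gamma)$-isoperimetric, let $0<t\le b-5h$, and assume that
\begin{equation}\label{crit}
\Pr[\vol K(Z,R_t)<s]\le\delta\qquad\text{for every connected $Z$ with }\vol Z\ge r .
\end{equation}
Let $R=R_{t+5h}$ and $H=G[R]$. Then each of the following holds \whp as $N\to\infty$.
\begin{enumerate}
\item All components of $H$ except the largest have at most $C(\ln N)^{1/\gamma}$ vertices.
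\item For any fixed $k$, those among them with at least $k$ vertices contain at most $CNe^{-ck^\gamma}$ vertices in total.
\item $H$ has a cycle of length at least $cN$. If $G$ is the line graph of $G_0$, then so does the subgraph $H_0$ of $G_0$ formed by the edges in $R$.
\end{enumerate}
\end{thm}

\subsection{Growing a cluster by one scale}
Let $G$ be $(a,\gamma)$-isoperimetric, and fix a target set $T\subseteq V$. Let $\phi(t,r,s)$ be the maximum, over connected sets $Z$ with $\vol Z\ge r$, of
$$
\Pr\big[K(Z,R_t)\cap T=\emptyset\ \text{ and }\ \vol K(Z,R_t)<s\big]
$$
(or $0$ if there is no such set). The next lemma is the main step. It makes no use of $R_t$ on $\Gamma(S)$, so it can be applied to a cluster $S$ that has been completely explored.

\begin{lemma}\label{key}
For $b\ge1$ there are $C_1=C_1(b)$ and $C_2=C_2(a,b)$ with the following property. Let $t\le b$, $0<h\le1$, $1\le r\le N/2$ and $s\ge C_1/h$, and assume that $\phi(t,r,s)\le e^{-C_1/h}$. Put $\sigma=\sigma(r,h)=\exp(-C_2r^3/h)$. Let $S$ be connected, let $0<v\le\min\{\vol S,\|T\|\}$, and let
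$$
K=K\big(S,(R_t\setminus\Gamma(S))\cup R'_h\big),
$$
where $R'_h$ is an independent set of intensity $h$. Then
$$
\Pr\big[K\cap T=\emptyset\ \text{ and }\ \vol K<\sigma v^\gamma s\big]\le3e^{-\sigma v^\gamma}.
$$
\end{lemma}

\begin{proof}
Let $\ell=\lceil2r^2/a\rceil$, and set
$$
k=\lceil160b\rceil,\quad \tau=\lceil30k/h\rceil,\quad \zeta=\frac{h}{3(2\ell+1)},\quad \pi_0=(a\zeta/8)^\ell,\quad \pi=\frac{\zeta\pi_0^2}{256},
$$
$$
\Phi=\frac{av^\gamma}{3},\qquad I=\left\lfloor\frac{h\Phi}{48(2\ell+2\tau+1)(5\ell/a)^{\ell+1}}\right\rfloor,\qquad J=\lfloor\pi I/2\rfloor .
$$
Choose $C_1$ so that $4\tau\le C_1/h$ and $e^{2b\tau-C_1/h}\le10^{-4}$. We may assume $\sigma v^\gamma\ge1$, as otherwise there is nothing to prove. For large $C_2$ this implies $v\ge6$ and $J\ge20\sigma v^\gamma$.

Write $R'_h$ as a union of mutually independent random sets: $U_1,\dots,U_I$ of intensity $h/(3I)$, then $W_0,\dots,W_{2\ell}$ of intensity $\zeta$, and $P_1,\dots,P_k$ of intensity $h/(3k)$. We make a sequence of \emph{attempts} to find a seed. Each successful attempt is followed by a \emph{round}, in which the cluster of the seed is explored. We stop after $J$ rounds or when $I$ attempts have been used.

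\medskip\noindent\emph{The state.}
We maintain connected \emph{pieces} $K_0=S,K_1,K_2,\dots$, one new piece per round. Each is labeled \emph{attached} or \emph{loose}. Attached pieces, among them $K_0$, are known to lie in $K$. Let $X_{\rm att}$ and $X_{\rm loose}$ be the unions of the sets $\Gamma(K_i)$ over the pieces of each kind, and let $X=X_{\rm att}\cup X_{\rm loose}$. The set $R_t$ will have been queried only in $X$. Let $F$ be the set of vertices at which some $W_i$ or $P_i$ has been queried. An attempt and its round will add at most $(2\ell+2\tau+1)d$ vertices to $F$. Hence the set $F^*$ of Lemma \ref{seed} always satisfies $|F^*|\le\Phi d/2$.

\medskip\noindent\emph{Two kinds of seeds.}
Condition on the history before an attempt. For a connected set $Z$, put $K_Z=K(Z,R_t\setminus X)$ and consider the events
\begin{align*}
\mathcal I(Z):&\quad Z\cap X_{\rm att}\ne\emptyset\quad\text{or}\quad\|\Gamma(K_Z)\cap X_{\rm att}\|\ge\tau;\\
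\mathcal O(Z):&\quad K_Z\cap T\ne\emptyset\quad\text{or}\quad\|\Gamma(K_Z)\cap X_{\rm loose}\|\ge\tau\quad\text{or}\quad\|\Gamma(K_Z)\setminus X\|\ge s/2 .
\end{align*}
Both are increasing in $R_t\setminus X$ and in $Z$. Call $Z$ \emph{inward} if $\Pr[\mathcal I(Z)]\ge0.99$, and \emph{outward} if $\Pr[\mathcal O(Z)]\ge0.99$.

We claim that if $\vol Z\ge r$, then $Z$ is inward or outward. If both events fail, then $K_Z$ misses $T$, $\|\Gamma(K_Z)\cap X\|<2\tau$ and $\vol K_Z<s/2+2\tau\le s$. Complete $R_t\setminus X$ to a copy of $R_t$ by sampling afresh on $X$. With probability at least $e^{-2b\tau}$ the new sample misses $\Gamma(K_Z)\cap X$, and then $K_Z$ is the whole cluster of $Z$ in this copy. So the probability that both events fail is at most $e^{2b\tau}\phi(t,r,s)\le10^{-4}$. By Harris' inequality, one of the two fails with probability at most $10^{-2}$, as claimed.

Call a vertex $u\notin F^*$ inward (outward) if the procedure of Lemma \ref{seed}, started at $u$, returns an inward (outward) set with probability at least $\pi_0/2$. Every vertex outside $F^*$ is of at least one kind. Those in $\Gamma(S)$ are inward, and those in $T$ are outward.

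Let $Y$ consist of some $\lfloor vd/2\rfloor$ vertices of $\Gamma(S)$, together with all inward vertices outside $T$. Both $Y$ and $V\setminus Y$ have at least $vd/3$ vertices, so $e(Y,V\setminus Y)\ge\Phi d^2$ by \eqref{isos}. Discard the edges meeting $F^*$. There remains a set $M$ of at least $\Phi d^2/2$ edges, each joining an inward vertex of $Y$ to an outward vertex of $V\setminus Y$.

\medskip\noindent\emph{An attempt.}
In the $i$-th attempt, reveal $U_i$. Let $Q$ be the set of vertices of $V\setminus Y$ joined to $U_i$ by an edge of $M$. Put $q=1-e^{-h/(3Id)}$ and $m=q|M|$. Then $qd\le1$ and $m\ge h\Phi d/(12I)\ge4d$. We have $\E|Q|\ge m/2$. Also, $|Q|$ is at most the number of edges of $M$ at $U_i\cap Y$, so $\E|Q|^2\le m^2+dm\le2m^2$. By the Paley--Zygmund inequality, $|Q|\ge d$ with probability at least $1/32$.

In that case query $W_0$ at $d$ vertices of $Q$. With probability at least $\zeta/2$ we find an outward vertex $u'\in W_0$ with an inward neighbor $u\in U_i$. Run the procedure of Lemma \ref{seed} from $u$ using $W_1,\dots,W_\ell$, and from $u'$ using $W_{\ell+1},\dots,W_{2\ell}$, with $F$ as it was before the attempt. The attempt succeeds if the first run returns an inward set and the second returns an outward set. Their union $Z$ is then a connected subset of $R'_h$ which is both inward and outward, and $|\Gamma(Z)\cap F|\le d$.

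Given the past, an attempt succeeds with probability at least $\pi$. By Chernoff's bound, $J$ rounds take place except with probability $e^{-\pi I/8}\le e^{-J/4}$.

\medskip\noindent\emph{A round.}
In round $j$, with seed $Z$, reveal the new piece $K_j=K_Z$ by querying $R_t$ on $\Gamma(K_j)\setminus X$, one vertex at a time. From each of the sets $\Gamma(K_j)\cap X_{\rm att}$ and $\Gamma(K_j)\cap X_{\rm loose}$ that has at least $\tau d$ vertices, choose a \emph{test set} of exactly $\tau d$ vertices. Test each chosen vertex once, where the $i$-th test of a vertex asks whether it lies in $P_i$. A vertex already tested $k$ times is \emph{exhausted}, and is skipped.

The round is \emph{good} if $\mathcal I(Z)$ and $\mathcal O(Z)$ hold and each test set receives a positive answer. In this case $K_j$ is joined to an attached piece, and we label it attached. If moreover there was a test set in $X_{\rm loose}$, then $K_j$ is also joined to a loose piece, which we relabel as attached. If the round is not good, we label $K_j$ loose.

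Let $E_j$ be the set of vertices exhausted before round $j$. Call the round \emph{spoiled} if $\|\Gamma(K_j)\cap E_j\|>\tau/2$. In an unspoiled round, a test set receives no positive answer with probability at most $e^{-h\tau/(6k)}<0.01$. Hence, given the past, a round is neither good nor spoiled with probability at most $0.04$. By Hoeffding's bound there are at most $J/5$ such rounds, except with probability $e^{-J/20}$.

\medskip\noindent\emph{Few rounds are spoiled.}
There are at most $2\tau dJ$ tests, so at most $2\tau dJ/k$ vertices are ever exhausted. When $R_t$ is queried at a vertex $z$ in round $j$, give $z$ the weight $\|\Gamma(\{z\})\cap E_j\|$. This weight lies in $[0,1]$ and is known before the answer. No vertex is queried twice, so the weights add up to at most $2\tau dJ/k$. Let $\Sigma$ be the total weight of the positive answers. A query of weight $x$ multiplies the conditional expectation of $e^\Sigma$ by at most $e^{2bx/d}$, so $\E e^\Sigma\le e^{4b\tau J/k}$. Thus $\Sigma\le4b\tau J/k+J$, except with probability $e^{-J}$.

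Since $E_j\subseteq F$, the seed contributes at most $1$ to $\|\Gamma(K_j)\cap E_j\|$. The number of spoiled rounds is therefore at most
$$
\frac{\Sigma+J}{\tau/2}\le\frac{8bJ}{k}+\frac{4J}{\tau}\le\frac J{10}.
$$

\noindent\emph{Conclusion.}
With probability at least $1-3e^{-J/20}$ there are $J$ rounds, of which at most $0.3J$ are not good. Then at most $0.3J$ loose pieces are ever created, so at least $0.4J$ good rounds relabel no loose piece. In each of these rounds, $K_j$ is attached, and either it meets $T$ or $\|\Gamma(K_j)\setminus X\|\ge s/2$. The sets $\Gamma(K_j)\setminus X$ from different rounds are disjoint. So either $K$ meets $T$, or $\vol K\ge Js/5\ge\sigma v^\gamma s$.
\end{proof}

\subsection{Induction on scales}
Put $\delta=e^{-C_1/h}$. We now iterate Lemma \ref{key}, with summable increments of the intensity.

\begin{lemma}\label{hit}
Given $a,\gamma,h,b,r$, there are $s,c_0>0$ with the following property. Let $G$ and $t$ satisfy the hypotheses of Theorem \ref{local}, with $N\ge s$. Then for every $T$ with $\|T\|\ge N^{1/3}$ and every connected $S$,
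$$
\Pr\Big[K\big(S,(R_{t+2h}\setminus\Gamma(S))\cup R'_h\big)\cap T=\emptyset\Big]\le3\exp\big(-c_0\min\{\vol S,N^{1/3}\}^\gamma\big).
$$
\end{lemma}

\begin{proof}
Let $\kappa=\gamma/6$ and $\sigma_*=\sigma(r,h)$. For $i\ge0$ define
$$
h_i=\frac{h}{(i+2)^2},\qquad t_0=t+h,\quad t_{i+1}=t_i+h_i,\qquad s_0=s,\quad s_{i+1}=s_i^{1+\kappa},
$$
so that $t_i\le t+2h$. Define $r_i\ge1$ by $9\exp(-\sigma_*r_i^{\kappa/2})=e^{-C_1/h_i}$. The numbers $r_i$ and $\ln(1/\sigma(r_i,h_i))$ do not depend on $s$ and grow polynomially in $i$, while $\ln s_i=(1+\kappa)^i\ln s$. We can therefore choose $s$ so large that, for all $i$,
$$
\sigma(r_i,h_i)\ge s_i^{-\kappa},\qquad s_i\ge\max\{2r,\,2r_i,\,C_1/h_i\},\qquad s_{i+1}^\kappa\ge s_i^\kappa+1 .
$$

For a set of volume at least $x\ge1$ we may use $v=x^{1/3}$ in Lemma \ref{key}, and then $v^\gamma=x^{2\kappa}$. We claim that for all $x\ge1$, and all $i$ up to the first index with $s_i>N$,
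\begin{equation}\label{ind}
\phi(t_i,x,s_i)\le3e^{-\sigma_*x^{2\kappa}}+\sum_{j<i:\ s_{j+1}>x}3e^{-s_j^\kappa}\le9e^{-\sigma_*x^{\kappa/2}}.
\end{equation}
The second inequality holds because $s_{j+1}>x$ implies $s_j>\sqrt x$, and successive terms of the sum decrease by a factor of at least $e$.

For $i=0$, the first inequality is trivial if $\sigma_*x^{2\kappa}<1$. Otherwise it follows from \eqref{crit} and Lemma \ref{key}. Now suppose that \eqref{ind} holds for $i$ and that $s_i\le N$. Then $\phi(t_i,r_i,s_i)\le e^{-C_1/h_i}$, so Lemma \ref{key} applies with $t_i,h_i,r_i,s_i$. Let $Z$ be connected with $\vol Z\ge x$. We may assume $x<s_{i+1}$. Condition on $S'=K(Z,R_{t_i})$; this gives no information on $R_{t_i}$ outside $\Gamma(S')$. If $\vol S'\ge s_i$, then by Lemma \ref{key}, except with probability $3e^{-s_i^\kappa}$, the cluster $K(Z,R_{t_{i+1}})$ meets $T$ or has volume at least
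$$
\sigma(r_i,h_i)\,s_i^{2\kappa}\,s_i\ge s_{i+1}.
$$
This proves \eqref{ind} for $i+1$.

Once $s_i>N$, the condition $\vol K<s_i$ is automatic. So \eqref{ind} gives $\phi(t+2h,r_0,s_i)\le e^{-C_1/h}$. One more application of Lemma \ref{key} proves the assertion, with $c_0=\sigma(r_0,h)$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Take $\delta$ and $s$ as above. From now on, $c$ and $C$ denote positive constants depending only on $a,\gamma,h,b,r$, which may change from line to line. Couple the sets $R^i=R_{t+ih}$ by adding independent sets of intensity $h$, so that $R=R^5$.

\medskip\noindent\emph{Many vertices lie in large components.}
Call a vertex \emph{heavy} if it lies in a component of $G[R^3]$ with at least $N^{2/5}$ vertices. Fix a constant $x\ge1$ with $3e^{-c_0x^\gamma}\le1/4$. By Lemma \ref{seed} with $F=\emptyset$, for every vertex $u$ the cluster $K(\{u\},R^2)$ has volume at least $x$ with probability at least $c$. Condition on such a cluster. Partition $V$ into at least $N^{2/3}/3$ sets $T$ with $\|T\|\ge N^{1/3}$. By Lemma \ref{hit} and Markov's inequality, with probability at least $1/2$ the cluster $K(\{u\},R^3)$ meets half of these sets, and so has at least $N^{2/5}$ vertices. The expected number of heavy vertices is therefore at least $4\beta N$ for a constant $0<\beta\le1$. By Lemma \ref{conc}(2), \whp there are at least $3\beta N$ of them.

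\medskip\noindent\emph{Large components are unlikely to avoid each other.}
For distinct vertices $u,u'$, let $\mathcal E_w(u,u')$ be the event that $u'$ is heavy and $u$ lies in a component $K$ of $H$ with $|K|\ge w$ and $u'\notin K$. We claim that
\begin{equation}\label{pair}
\Pr[\mathcal E_w(u,u')]\le\frac{C}{d^2}\exp\big(-c\min\{w,N^{1/3}\}^\gamma\big).
\end{equation}
The factor $C/d^2$ will come from the requirement that $u,u'\in R$. Let $A$ and $A^+$ be the components of $u'$ in $G[R^3]$ and $G[R^4]$. By Lemma \ref{conc}(1) we may restrict to the event that $\vol A\ge N^{1/3}$ and $\vol K\ge w/(4b)$. Put
$$
z=c_0\min\{w/(4b),N^{1/3}\}^\gamma,\qquad m_0=\frac{hz}{2b^2},\qquad m=\|\Gamma(K)\cap\Gamma(A^+)\| .
$$

First consider the case $m\ge m_0$. Reveal $R^4$, and reveal $R^5$ outside $\Gamma(A^+)$. On our event, $K$ is the component of $u$ in $G[R^5\setminus\Gamma(A^+)]$, which is now known. The last added set, of intensity $h$, must miss $\Gamma(K)\cap\Gamma(A^+)$. This has conditional probability at most $e^{-hm_0}$.

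For the case $m<m_0$, condition instead on $A$ and on $K=S$. Let $T=\Gamma(A)$, which is disjoint from $S$. Outside $\Gamma(S)$, the set $R^4$ is distributed as the set $R^*$ that contains $A$, has intensity $h$ on $T\setminus A$, and has intensity $t'=t+4h$ elsewhere. Complete it to a copy of $R^*$ by sampling afresh on $\Gamma(S)$. If $m<m_0$, then with probability at least $e^{-bm_0}$ the new sample misses $\Gamma(S)\cap\Gamma(A^+)$. In that case $A^+$ is a component of $G[R^*\cup S]$, and so $K(S,R^*)$ misses $T$. Writing $Y=\|\Gamma(K(S,R^*\setminus T))\cap T\|$, we get
$$
e^{-bm_0}\Pr[m<m_0\mid A,K=S]\le\Pr[K(S,R^*)\cap T=\emptyset]\le\E e^{-hY}\le\big(\E e^{-t'Y}\big)^{h/t'} .
$$
Now $\E e^{-t'Y}=\Pr[K(S,R_{t'})\cap T=\emptyset]\le3e^{-z}$ by Lemma \ref{hit}. So the conditional probability that $m<m_0$ is at most $3e^{-hz/(2b)}$. This proves \eqref{pair}.

\medskip\noindent\emph{Parts (1) and (2).}
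Sum \eqref{pair} over all $u,u'$, with $w=C(\ln N)^{1/\gamma}$. We find that \whp every component of $H$ with at least $w$ vertices contains all the heavy vertices. This proves (1), and shows that the largest component has at least $3\beta N$ vertices.

Outside an event of probability $o(1)$, each vertex $u$ counted in (2) satisfies $\mathcal E_k(u,u')$ for at least $3\beta N$ vertices $u'$. By \eqref{pair} and Markov's inequality, their number is at most $CNe^{-ck^\gamma}$ with probability at least $1/2$. This number is \whp equal to $Y_k-Y_{N^{2/5}}$, which by Lemma \ref{conc}(2) is \whp within $o(N)$ of its mean. Part (2) follows.

\medskip\noindent\emph{Part (3).}
Let $\alpha=\gamma/4$. Call a connected set $W\subseteq R$ \emph{thin} if it has at most $|W|^\alpha$ neighbors in $R\setminus W$. Let $B_j$ be the number of vertices lying in thin sets of size $j$, and let $D_j$ be the number of vertices of degree $j$ in $H$. We claim that for some constant $j_0$, \whp
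\begin{equation}\label{thin}
|R|\le2bN,\qquad D_j\le Ne^{-j}\ \ (j\ge j_0),\qquad B_j\le Ne^{-j^\alpha}\ \ (j_0\le j\le\beta N).
\end{equation}
The first bound is Chernoff's. For large $j$ we have $\E D_j\le Nb^{j+1}/j!\le Ne^{-2j}$. Use Lemma \ref{conc}(3) for $j\le j_1$ and Markov's inequality for $j>j_1$, and then let the constant $j_1$ grow. This gives the second bound. In particular, \whp the event $\mathcal G$ holds that $H$ has maximum degree at most $\ln N$ and there are at least $3\beta N$ heavy vertices.

Suppose that $\mathcal G$ holds and $u$ lies in a thin set $W$ of size $j\le\beta N$. Remove the neighbors of $W$ in $R\setminus W$ from all the sets $R^i$. This destroys at most $N^{1/4}(1+N^{2/5}\ln N)=o(N)$ heavy vertices. So in the new configuration, the component of $u$ has exactly $j$ vertices, and at least $\beta N$ heavy vertices lie outside it. By \eqref{pair} and Markov's inequality, such configurations have total probability at most $\frac Cde^{-cj^{\gamma/3}}$.

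The old configuration is recovered by restoring at most $j^\alpha$ of the at most $jd$ neighbors of this component in $G$. Each restored vertex multiplies the probability by at most $C/d$. As $\alpha<\gamma/3$, for large $j$ we get
$$
\E[B_j\mathbf 1_{\mathcal G}]\le CN\,(Cj)^{j^\alpha}e^{-cj^{\gamma/3}}\le Ne^{-2j^\alpha}.
$$
Also $\E[B_j\mathbf 1_{\mathcal G^c}]=o(N)$. The third bound in \eqref{thin} now follows in the same way as the second.

Assume \eqref{thin}, and let $w$ be large. Let $A,X\subseteq R$ be such that every component of $H$ meeting $A$ has at least $\sqrt w$ vertices, and every component $W$ of $H-X$ has $|W\cap A|\le w$. The components $W$ with $|W|>\beta N$ contain at most $2bw/\beta$ vertices of $A$. The thin ones with $\sqrt w\le|W|\le\beta N$ contain at most $\sum_{j\ge\sqrt w}Ne^{-j^\alpha}$. Every other $W$ that meets $A$ either has fewer than $\sqrt w$ vertices and a neighbor in $X$, or has more than $w^{\alpha/2}$ neighbors in $X$. In both cases $|W\cap A|\le w^{1-\alpha/2}e(W,X)$. The degrees in $H$ of the vertices of $X$ add up to at most $w^{\alpha/8}|X|+\sum_{j>w^{\alpha/8}}jD_j$. Altogether,
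\begin{equation}\label{strong}
|A|\le w^{1-\alpha/4}|X|+N\exp(-w^{\alpha/10})+Cw .
\end{equation}
So Lemma \ref{cycle} applies to $H$ with $\mu=\alpha/30$.

Finally, suppose that $H$ is the line graph of $H_0$, and let $w,A,X$ be as in Lemma \ref{cycle} for $H_0$. Choose an edge of $H_0$ at each vertex of $A$. These edges form a set $A'$ with $|A'|\ge|A|/2$. Let $X'$ be the set of edges of $H_0$ meeting $X$. Then \eqref{strong} applies to $A'$ and $X'$, and
$$
|X'|\le w^{\alpha/8}|X|+\sum_{j\ge w^{\alpha/8}-1}D_j .
$$
This gives \eqref{shatter} for $H_0$, again with $\mu=\alpha/30$. The graph $H_0$ has at most $4bN$ vertices. It has a component with at least $3\beta N$ edges, and by the bound on $D_j$ this component has at least $cN$ vertices. So Lemma \ref{cycle} applies to $H_0$ as well.\qed

\subsection{Proofs of Theorems \ref{bond}, \ref{site} and \ref{trans}}
In each case we verify \eqref{crit}. For the first two theorems take $b=3(1+\epsilon)$ and $h=\min\{\epsilon,1\}/10$, and choose $t$ so that intensity $t+5h$ corresponds to probability $p$. Intensity $t$ then corresponds to a probability $p_1$ with $dp_1\ge1+\epsilon/3$, for large $d$. The constants are chosen in the order $\delta$, $r$, $s$, and only then $d_0$ or $\xi$.

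\medskip\noindent{\bf Proof of Theorem \ref{bond}.}
We apply Theorem \ref{local} to the line graph, using Lemma \ref{line}. Here $n/4\le N\le n/2$, and a set of edges covering $m$ vertices has volume between $m/4$ and $m$.

Let $Z$ be a connected set of edges with $\vol Z\ge r$. Until $4s$ vertices have been reached, the exploration of its cluster dominates $r$ independent Galton--Watson processes with offspring $\mathrm{Bin}(d-\lceil4s\rceil,p_1)$. For large $d$, they all die out with probability at most $(1-y(\epsilon/4))^r$. This is at most $\delta$ for a suitable integer $r$. So \eqref{crit} holds, which gives the cycle and the bound on the smaller components.

For fixed $k$, the probability that a given vertex lies in a component with more than $k$ vertices tends, as $d\to\infty$, to the corresponding probability for the Poisson$(1+\epsilon)$ process. The latter tends to $y(\epsilon)$ as $k\to\infty$. The number of such vertices has variance $O(k^2n)$ by the Efron--Stein inequality. By Theorem \ref{local}(2), \whp all but $Cne^{-ck^\gamma}$ of them lie in the largest component. It remains to choose first $k$ and then $d_0$ large.\qed

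\medskip\noindent{\bf Proof of Theorem \ref{site}.}
The sparsity assumption, applied to an edge, gives $d\ge1/\xi$. Let $\xi\le1/(2s+2)$, and let $Z$ be connected with $\vol Z<s$. Sparsity of $\Gamma(Z)$ gives $d|Z|\le\xi d|\Gamma(Z)|$, so $Z$ has at least $(1-\xi)|\Gamma(Z)|$ neighbors outside itself.

Explore the cluster of $Z$ one query at a time, and stop when the part $K'$ found so far has volume at least $s$. Call a query \emph{bad} if the queried vertex has more than $\sqrt\xi d$ neighbors in the current $\Gamma(K')$. The final $\Gamma(K')$ has at most $(s+1)d$ vertices and contains all queried ones. So by sparsity there are at most $\sqrt\xi(s+1)d$ bad queries, and the probability that one of them is answered positively is at most $b\sqrt\xi(s+1)$. Every other positive answer supplies at least $(1-\sqrt\xi)d$ new vertices to query. Up to this error, the exploration therefore dominates a branching process with offspring $\mathrm{Bin}(\lceil(1-\sqrt\xi)d\rceil,p_1)$. For $\vol Z\ge r$ and small $\xi$ we obtain
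$$
\Pr[\vol K(Z,R_t)<s]\le e^{-ry(\epsilon/4)/2}+b\sqrt\xi(s+1).
$$
This is at most $\delta$ for suitable $r$ and $\xi$, so Theorem \ref{local} applies.

Now run the same exploration from one vertex $u$, with $p$ in place of $p_1$ and $2k$ in place of $s$. It is also dominated by the $\mathrm{Bin}(d,p)$ process. Hence, as $\xi\to0$, the probability that $|K(\{u\},R)|\ge k$ tends to the corresponding probability for the Poisson$(1+\epsilon)$ process. The size of the giant follows as before, from Lemma \ref{conc}(2) and Theorem \ref{local}(2).\qed

\medskip\noindent{\bf Proof of Theorem \ref{trans}.}
As $d$ is fixed, both $G$ and its line graph are $(a',\gamma)$-isoperimetric for some $a'=a'(a,d)$. Choose $t$ and $h\le1$ so that intensity $t+5h$ corresponds to $p$, and intensity $t$ corresponds to some $p''>p'$. Let $\mathcal A_v$ be the event that the vertex $v$ lies in a component with at least $\theta n$ vertices. By transitivity, it has probability at least $\theta^2$ at every parameter $q\ge p'$. By Russo's formula and the mean value theorem, for some $q\in[p',p'']$ the expected number of coordinates (edges or vertices) pivotal for $\mathcal A_v$ is at most $I=1/(p''-p')$. By monotonicity it suffices to verify \eqref{crit} at this $q$.

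Friedgut's theorem \cite{F} states that for every $\eta>0$, an event with at most $I$ expected pivotal coordinates agrees, up to probability $\eta$, with an event depending on at most $m=m(I,\eta,p',p)$ coordinates. Let $J_v$ be the set of coordinates that are pivotal for $\mathcal A_v$ with probability at least $\eta/m$. Resampling all coordinates outside Friedgut's set changes the indicator of $\mathcal A_v$ with probability at most $2\eta$. Resampling those in his set but outside $J_v$ changes it with probability at most $\eta$. So $\mathcal A_v$ agrees, up to probability $3\eta$, with an event depending only on $J_v$.

We have $|J_v|\le Im/\eta$. Every orbit of coordinates under the automorphism group has size at least $n/2$. By double counting, each coordinate lies in at most $2Im/\eta$ of the sets $J_v$.

Choose $j$ with $(1-\theta^2/2)^j\le\delta/2$, and let $\eta=\min\{\theta^2/6,\delta/(6j)\}$. If $r$ is large enough, every set $Z$ of volume at least $r$ contains (in the bond case, covers) $j$ vertices $v$ whose sets $J_v$ are disjoint. The probability that none of their events $\mathcal A_v$ occurs is at most $(1-\theta^2/2)^j+3j\eta\le\delta$. If one of them occurs and $n$ is large, the cluster of $Z$ has volume at least $s$. Thus \eqref{crit} holds, and Theorem \ref{local} completes the proof.\qed

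\section{Concluding remarks}
We have shown that a polynomial isoperimetric inequality, with any positive exponent, turns growth on a bounded scale into a unique giant component with a linear cycle.

The argument also applies to infinite regular graphs in which the isoperimetric inequality holds for finite sets. In Lemmas \ref{key} and \ref{hit}, take $T$ to be the complement of a finite set $\Lambda$, ignore $R_t$ outside $\Gamma(\Lambda)$, and end the induction when $s_i>\vol\Lambda$. Letting $\Lambda$ grow, we find that the critical probability for bond percolation is $p_c=(1+o_d(1))/d$, uniformly over all infinite $d$-regular graphs satisfying \eqref{isob}.

This implies that $p_c<1$ for every bounded-degree graph of isoperimetric dimension greater than one, as asked by Benjamini and Schramm \cite{BS}; for larger dimensions see \cite{DGRSY,EST}. Indeed, make the graph $\Delta$-regular by repeatedly taking two copies and joining the twins of each vertex of degree less than $\Delta$. Then replace each vertex by $m$ independent vertices and each edge by $K_{m,m}$. A set $X$ with $x_u$ vertices above $u$ has boundary at least $m\sum_{uv}|x_u-x_v|$. Summing over the level sets of $x$ gives \eqref{isob}, with $a$ independent of $m$. For large $m$ the new graph therefore has an infinite cluster at some $p<1$. This cluster projects to an infinite cluster of the original graph at some parameter less than $1$. We make no claim of priority for this qualitative consequence.

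Several problems remain open.
\begin{itemize}
\item Can $|X|^\gamma$ in \eqref{isob} be replaced by a power of $\ln|X|$? Our seeds are too expensive for this.
\item Does Theorem \ref{bond} hold when \eqref{isob} is weakened to $e(X,V\setminus X)\ge Cd(|X|/d)^\gamma$ for $d/2\le|X|\le n/2$, with $C$ large and a weaker bound on the second component? This would contain the giant component theorem of \cite{DEKK}.
\item Does every supercritical giant on a finite vertex-transitive graph contain a linear cycle, with no assumption on the degree or the isoperimetry?
\end{itemize}

\end{document}
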